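# Quark–Lepton Connections for All Anomaly-Free $Z'$ Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gauge anomaly cancellation has been proposed as a link between rare meson decays and lepton flavour violation (LFV). The link has been established by numerical scans of one two-parameter $\mathrm U(1)'$ model. We derive it analytically for all anomaly-free charges of the Standard Model fermions, including $Z$–$Z'$ mixing. As in that model, the charged leptons carry the PMNS rotation. We identify the combination of quark charges that decides whether LFV is forced. We then obtain an optimal bound on semileptonic amplitudes, governed by the CKM and PMNS unitarity triangles. For $b\to se^+e^-$ it gives $|C^{\rm NP}_{9,10}|\le0.014\,\rho/|\sin\delta|$, where $\rho$ is the ratio of quark to lepton non-universality. A second bound, valid for every $\delta$, limits the non-universal coupling of lepton doublets to $(12\ {\rm TeV})^{-1}$ in three large classes of models. These include the models with separately anomaly-free quark and lepton sectors, which had been suggested as a route to large effects. Barring cancellations in meson mixing, they change $B_s\to\mu^+\mu^-$ by at most about 13% and $K^+\to\pi^+\nu\bar\nu$ by at most about 10%.

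## 1 Introduction

A heavy $Z'$ with family-dependent charges mediates flavour-changing neutral currents (FCNC) at tree level [1]. If no new charged fermions are added, its quark and lepton charges must cancel the gauge anomalies together [2].

Aebischer, Buras, Cerdà-Sevilla and De Fazio (ABCD) [3] studied the consequences for the charges $z_{f_i}=y_f+\epsilon_i$, with $y_f$ the hypercharge and $\sum_i\epsilon_i=0$. Their scans showed that muon LFV, above all $\mu-e$ conversion, leaves little room for new physics (NP) in rare $K$ and $B$ decays. They suggested that large effects be sought in models whose quark and lepton sectors are separately anomaly free. Colangelo, De Fazio and Milillo [4] extended the scans to further $b\to s$ modes. Both analyses use the same family of charges and fixed PMNS parameters, and both neglect $Z$–$Z'$ mixing.

The full set of anomaly-free charges is much larger. It has been tabulated in [5] and parametrised in [6]. The anomaly equations were used to select models in [7] and to constrain Wilson coefficients in [8]. Muon constraints on a $Z'$ with unrelated couplings were studied in [9,10]. To our knowledge, no bound of the ABCD type has been derived for general anomaly-free charges.

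Here we derive such bounds in closed form. Our main results are the criterion (7) and the inequalities (14) and (18). They hold for any heavy $Z'$ mass and any gauge coupling, and they need no input from meson mixing.

The paper is organised as follows. Section 2 gives the low-energy couplings and the anomaly equations. Section 3 determines when LFV is forced, and Section 4 lists the observables. The bounds are derived in Section 5 and evaluated in Section 6. We conclude in Section 7. Appendix A completes the proof of (18).

## 2 Basic Gauge Anomaly Equations

### 2.1 Low-energy couplings of the $Z'$

The fields $f=q,u,d,\ell,e$ have charges $z_{f_i}$, and the Higgs doublet has charge $z_H$. Any number of singlet fermions may be present. The gauge coupling is $g$, and a singlet scalar supplies the mass $M$. Kinetic mixing is equivalent to shifting all charges by $\eta$ times hypercharge (see e.g. [11]).

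For $\eta=0$ the neutral mass terms are
$$\tfrac18v^2(g_ZZ-2gz_HZ')^2+\tfrac12M^2Z'^2 .$$
They are diagonal in $Z'$ and $\tilde Z=Z-2gz_HZ'/g_Z$. At low momenta, $\tilde Z$ exchange reproduces the Standard Model (SM). The remainder is $\mathcal H=\frac12J_\mu J^\mu$ with $J^\mu=\sum\bar fD_f\gamma^\mu f$. Restoring $\eta$,
$$D_{f_i}=\frac gM\Big[z_{f_i}+2z_H(T_3-s_W^2Q)+\eta c_W^2Q\Big].\tag{1}$$
This is the usual mixing correction [1]. It enters at the same order in $1/M$ as direct $Z'$ exchange. The couplings of [3,4] correspond to dropping the last two terms.

### 2.2 General formulae

We define the mean and the spread of each species by
$$\bar z_f=\tfrac13\sum_iz_{f_i},\qquad n_f^2=\sum_i(z_{f_i}-\bar z_f)^2,\qquad N_f=\frac gM\,n_f .$$
The quark contributions to the $[SU(2)]^2\mathrm U(1)'$ and $[\mathrm U(1)_Y]^2\mathrm U(1)'$ anomalies are
$$A_{22}^q=9\bar z_q,\qquad A_{11}^q=\tfrac12\bar z_q-4\bar z_u-\bar z_d .$$
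The three linear conditions that do not involve singlets [2,3] read
$$\bar z_u=2\bar z_q-\bar z_d,\qquad\bar z_\ell=-\tfrac13A^q_{22},\qquad\bar z_e=\tfrac13A^q_{11}-\tfrac16A^q_{22}.\tag2$$
The quadratic condition is
$$\sum_i\big(z_{q_i}^2-2z_{u_i}^2+z_{d_i}^2-z_{\ell_i}^2+z_{e_i}^2\big)=0 .$$
By (2), $\bar z_\ell=-3\bar z_q$ and $\bar z_e=\bar z_d-4\bar z_q$, and the means cancel in this sum. What remains is
$$n_\ell^2-n_e^2=\mathcal A,\qquad\mathcal A\equiv n_q^2-2n_u^2+n_d^2 .\tag3$$
Our bounds do not use the gravitational and cubic conditions.

Let $L$, $R$ and $D_\nu$ be the coupling matrices of left-handed (LH) charged leptons, right-handed (RH) charged leptons and neutrinos. From (1) and (2), their family averages are
$$\begin{aligned}
\bar D_\nu&=\frac gM\Big[z_H-\tfrac13A^q_{22}\Big],\\
\bar R-\bar L&=\frac gM\Big[z_H+\tfrac13A^q_{11}+\tfrac16A^q_{22}\Big],\\
\bar R+\bar L&=\frac gM\Big[\tfrac13A^q_{11}-\tfrac12A^q_{22}-(1-4s_W^2)z_H-2\eta c_W^2\Big].
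\end{aligned}\tag4$$
Apart from mixing, a lepton-universal amplitude can therefore arise only from an anomaly of the quark sector.

### 2.3 Example 1

The ABCD model has $A^q_{22}=3/2$, $A^q_{11}=-9/4$ and $\mathcal A=0$. Its Yukawa couplings require $z_H=1/2$ [3]. Then $\bar D_\nu=\bar R-\bar L=0$, and the hypercharge part of the coupling becomes proportional to $Q$. It contributes neither to $B_s\to\mu^+\mu^-$ nor to the neutrino modes.

The shifts $\epsilon_i$ are anomaly free in each sector by themselves. Indeed, with three RH neutrinos,
$$z_{f_i}=y_f+b_i\ \ (\text{quarks}),\qquad z_{f_i}=y_f+b_i'\ \ (\text{leptons}),\qquad\sum_ib_i=\sum_ib'_i=0\tag5$$
is anomaly free for independent $b_i$ and $b_i'$ (compare [12]). The equality of quark and lepton shifts in [3] is thus part of the ansatz.

### 2.4 Example 2

Give the three quark families the vector-like charges $(k,k,k+1)$. Give all leptons, including three RH neutrinos, the charge $-(3k+1)$. For $k=0$ this is the $3B_3-L$ model [13]. The quark anomaly $A^q_{22}=3(3k+1)$ is cancelled by the leptons.

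There is no LFV for any lepton rotation. Meson mixing is independent of $k$, while the semileptonic amplitudes grow as $3k+1$. Neither LFV nor meson mixing limits them, although collider data do.

## 3 Quark–lepton connections for arbitrary charges

### 3.1 Rotation to the mass eigenstates

Following [3], we take $V_L^\nu=1$ and $V_L^u=1$. With $U$ the PMNS matrix and $V$ the CKM matrix,
$$L=U\,{\rm diag}(l_1,l_2,l_3)\,U^\dagger,\qquad D_L^{ij}=\frac gM\sum_\alpha z_{q_\alpha}V^*_{\alpha i}V_{\alpha j}\quad(i\ne j).$$
Here $l_\alpha$ are the couplings (1) of the LH charged leptons, and $i,j$ label down-type quarks. The RH rotations are arbitrary unless stated otherwise. We write
$$N=N_\ell,\qquad w_\alpha=U_{e\alpha}U^*_{\mu\alpha},\qquad t=|L_{e\mu}|=\Big|\sum_\alpha w_\alpha l_\alpha\Big| .$$

The assumption $V_L^\nu=1$ is essential, here as in [3,4]. With no charged-lepton rotation there would be no LFV.

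### 3.2 When is lepton flavour violation forced?

Since $|U_{e3}|$ is the smallest entry in the first row of $U$,
$$|L_{e\mu}|^2+|L_{e\tau}|^2=\sum_\alpha|U_{e\alpha}|^2(l_\alpha-L_{ee})^2\ge|U_{e3}|^2N^2 .\tag6$$
Hence $L$ is diagonal if and only if $n_\ell=0$.

Now fix quark charges obeying the first relation in (2). If $\mathcal A>0$, then (3) gives $n_\ell^2\ge\mathcal A>0$ for every choice of lepton charges.

If $\mathcal A\le0$, choose $n_\ell=0$, $n_e^2=-\mathcal A$ and $V_R^e=1$, with the means given by (2). Give three RH neutrinos the charges $\bar z_\nu+s(1,1,-2)$. The gravitational condition fixes $\bar z_\nu$. The cubic condition is of degree three in $s$ and so has a real root. This completion has no LFV.

For real charges we have shown that
$$\boxed{\text{the quark charges force LFV couplings}\iff n_q^2+n_d^2>2n_u^2 .}\tag7$$
For rational charges, $\mathcal A>0$ of course still forces LFV.

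When $n_\ell\neq0$, the same equation controls the ratio of quark to lepton non-universality:
$$\rho\equiv\frac{n_q}{n_\ell},\qquad\rho^2+\frac{n_d^2+n_e^2}{n_\ell^2}=1+\frac{2n_u^2}{n_\ell^2}.\tag8$$
In particular $\rho\le1$ in every model with universal $u_R$ charges. The ABCD model has $\rho=1$.

### 3.3 An inequality from the unitarity triangles

Unitarity gives $\sum_\alpha w_\alpha=0$, so the vectors ${\rm Re}\,w$ and ${\rm Im}\,w$ lie in the plane orthogonal to $(1,1,1)$. On this plane $t^2$ is a quadratic form in the $l_\alpha$. Its eigenvalues are those of the Gram matrix of the two vectors.

The trace of that matrix is $S=\sum_\alpha|w_\alpha|^2$. Its determinant is $|{\rm Re}\,w\times{\rm Im}\,w|^2=3J^2$, because each component of the cross product is, up to sign, the Jarlskog invariant $J$ [14]. Therefore
$$\lambda_-N^2\le t^2\le\lambda_+N^2,\qquad\lambda_\pm=\tfrac12\Big(S\pm\sqrt{S^2-12J^2}\Big),\tag9$$
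with $\lambda_-\ge3J^2/S$ and $\lambda_+\le S$.

The same argument for the CKM triangle gives $|D_L^{ij}|^2\le\lambda_+^{ij}N_q^2$. For arbitrary quark rotations, Hermiticity alone gives
$$|D_L^{ij}|^2\le\tfrac12N_q^2,\qquad|D_R^{ij}|^2\le\tfrac12N_d^2 .$$

## 4 Considered observables

Each process is treated at its leading order in gauge boson exchange. As in [3], we omit electroweak running and the exchange of scalars.

### 4.1 $\mu\to3e$ and $\mu-e$ conversion

From [3],
$$\mathcal B(\mu\to3e)=\frac{|L_{e\mu}|^2\,(2L_{ee}^2+R_{ee}^2)+(L\leftrightarrow R)}{8G_F^2}.$$
The limit $1.0\times10^{-12}$ [15] implies
$$tE\le a=3.3\times10^{-5}\ {\rm TeV}^{-2},\qquad E\equiv\sqrt{2L_{ee}^2+R_{ee}^2}.\tag{10}$$

The conversion rate is [16]
$$\Gamma=4m_\mu^5\,(V^n)^2\,\big(|L_{e\mu}|^2+|R_{e\mu}|^2\big)\,D_N^2,\qquad D_N=D_n+\frac{V^p}{V^n}D_p ,$$
where $D_{p,n}$ are the vector couplings to nucleons. For gold, $V^p=0.0974$, $V^n=0.146$ and $\Gamma_{\rm capt}=13.07\times10^6\,{\rm s}^{-1}$. The limit $7\times10^{-13}$ [17] implies
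$$t\,|D_N|\le a_N=2.4\times10^{-6}\ {\rm TeV}^{-2}.\tag{11}$$

### 4.2 $\mu\to e\gamma$

We use this decay only for $V_R^e=1$. Equations (3.8) and (3.9) of [10] then give
$$\mathcal B(\mu\to e\gamma)\ge\frac{\alpha|X|^2}{12\pi G_F^2},\qquad X=(L^2)_{e\mu}-3R_{\mu\mu}L_{e\mu}.$$
The $Z$ and $Z'$ loops each enter as a product of couplings over a squared mass. Their sum therefore involves exactly the couplings (1). The limit $1.5\times10^{-13}$ [18] implies
$$|X|\le3.3\times10^{-4}\ {\rm TeV}^{-2}=10a .\tag{12}$$
The rate printed in [3] is smaller by a factor of two. Using it would weaken (18) by at most a factor $2^{1/4}$.

### 4.3 Rare $B$ and $K$ decays

In the standard normalisation of $b\to s\ell^+\ell^-$,
$$|C^{{\rm NP},\ell}_{9,10}|=\Lambda^2|D_L^{sb}|\,\frac{|R_{\ell\ell}\pm L_{\ell\ell}|}2,\qquad\Lambda^2=\frac{\sqrt2\pi}{G_F\alpha|V_{tb}V_{ts}|}\simeq1230\ {\rm TeV}^2.\tag{13}$$
We used $\alpha(m_b)=1/133$ and $|V_{tb}V_{ts}|=0.0412$. The primed coefficients involve $D_R^{sb}$ instead. The rate of $B_s\to\mu^+\mu^-$ is proportional to $|C_{10}-C_{10}'|^2$, with $C_{10}^{\rm SM}\simeq-4.2$.

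The rate of $K^+\to\pi^+\nu\bar\nu$ is proportional to
$$\sum_{\ell,\ell'}\big|c_\ell\,\delta_{\ell\ell'}+D^{sd}D_\nu^{\ell\ell'}\big|^2,\qquad D^{sd}=D_L^{sd}+D_R^{sd}.$$
The SM coefficients [19] have root mean square $c\simeq1.3\times10^{-4}\ {\rm TeV}^{-2}$. They obey $c_e=c_\mu$ and $|c_\tau-c_e|\simeq0.1\,c$.

## 5 Various coupling scenarios

### 5.1 Input

We take $|U_{e2}|^2=0.300$, $|U_{e3}|^2=0.022$ and $0.43\le\sin^2\theta_{23}\le0.60$, in line with [20]. The phase $\delta$ is arbitrary. The standard parametrisation then gives
$$0.096\le|w_3|\le0.114,\qquad0.25\le|w_2|\le0.375,\qquad|w_1|\ge0.2,$$
$$0.064\le|U_{\mu1}|^2\le0.25,\qquad|U_{\mu2}|^2\ge0.214,\qquad0.42\le|U_{\mu3}|^2\le0.587 .$$
It also gives $S\le0.278$ and $|J|\ge0.0327|\sin\delta|$, so that $\sqrt{\lambda_-}\ge0.107|\sin\delta|$. For quarks, $(\lambda_+^{sb})^{1/2}\le0.0581$ and $(\lambda_+^{sd})^{1/2}\le0.311$.

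### 5.2 Scenario G: general charges

Consider any anomaly-free model with $n_\ell\ne0$, and let $J\neq0$. Section 3.3 gives
$$|D_L^{ij}|\le\rho\sqrt{\lambda_+^{ij}}\,N\le\rho\sqrt{\lambda^{ij}_+/\lambda_-}\;t .$$
Let $K$ be any lepton coupling. Using (10) and (11), the corresponding semileptonic amplitude obeys
$$\boxed{|D_L^{ij}K|\le\rho\,\sqrt{\frac{\lambda_+^{ij}}{\lambda_-}}\;\min\Big(a\,\frac{|K|}{E},\ a_N\frac{|K|}{|D_N|}\Big).}\tag{14}$$
For RH quark currents one replaces $\rho$ by $n_d/n_\ell$ and $\lambda_+^{ij}$ by $1/2$.

For electrons, the Cauchy–Schwarz inequality gives $|R_{ee}\pm L_{ee}|/2\le\sqrt{3/8}\,E$. All dependence on the lepton couplings then drops out:
$$|C_{9,10}^{{\rm NP},e}|\le\sqrt{\tfrac38}\;\Lambda^2a\,\rho\,\sqrt{\lambda_+^{sb}/\lambda_-}.\tag{15}$$

The constant in (15) is optimal. In the family (5), the vectors $b$ and $b'$ can approach the extremal eigenvectors of the two triangles, with any ratio of lengths. By (4), $z_H$ and $\eta$ adjust $L_{ee}$ and $R_{ee}$ independently, which saturates the Cauchy–Schwarz step.

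The bound (15) also holds for several $Z'$ bosons, labelled by $k$. The amplitudes with an $e_L$ pair are $\sum_kL_k^{ee}D_k$. They are the couplings of a single linear combination of the generators, which is again anomaly free. The same is true for an $e_R$ pair. One need only replace $\rho$ by its maximum over linear combinations.

For $J=0$ there is a direction with $N\ne0$ and $t=0$, so the divergence of (14) is real. By (6), $\tau\to3e$ still bounds $NE$ there, though much more weakly. The next subsection uses $\mu\to e\gamma$ to bound $N$ for every $\delta$.

### 5.3 Scenarios E, S and Y: arbitrary CP phase

We now set $V_R^e=1$, as in scenarios A and B of [3]. For distinct $\alpha,\beta,\gamma$, the sum $\sum_\sigma w_\sigma(l_\sigma-l_\beta)(l_\sigma-l_\gamma)$ has only one non-zero term. Expanding it gives
$$w_\alpha(l_\alpha-l_\beta)(l_\alpha-l_\gamma)=X+(3R_{\mu\mu}-l_\beta-l_\gamma)L_{e\mu}.\tag{16}$$
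Choose $l_\alpha$ farthest from the mean $\bar L$, so that $(l_\alpha-\bar L)^2\ge N^2/2$. Then
$$(l_\alpha-l_\beta)(l_\alpha-l_\gamma)=3(l_\alpha-\bar L)^2-\tfrac12N^2\ge N^2 .$$
With (10) and (12), every model obeys
$$0.096\,N^2\le(10+h)\,a,\qquad h\equiv\frac{3|R_{\mu\mu}|+2\max_\alpha|l_\alpha|}{E}.\tag{17}$$
Family-universal couplings have $h\le\sqrt{11}$. Only a $Z'$ that nearly decouples from electrons has large $h$. We consider three scenarios.

- **Scenario E.** Any model with $h\le10$.
- **Scenario S.** The quark and lepton sectors are separately anomaly free, with $z_H=\eta=0$. By (2) and (3), $L$ and $R$ are traceless and $N_e=N$.
- **Scenario Y.** The diagonal lepton Yukawa couplings are allowed, so $z_{\ell_i}-z_{e_i}=z_H$. By (1), $R={\rm diag}(l_1,l_2,l_3)$. This includes the ABCD model and all of (5) with $z_H=1/2$.

In Scenario E, (17) gives $N^2\le209a$. In Scenarios S and Y, $h$ is unbounded, but the relation between $L$ and $R$ closes the loophole. Appendix A proves that $N^2\le210a$ in both. In all three scenarios, therefore,
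$$\boxed{N<\frac1{12\ {\rm TeV}}\quad\text{for every }\delta .}\tag{18}$$
Every amplitude with LH leptons then differs from its universal value, fixed by (4), by less than $|D^{ij}|/(12\ {\rm TeV})$.

These muon limits cannot improve (18) by more than a factor of two. For real $U$, choose the $l_\alpha$ so that $t=0$. Then (16) and (21) below give $N^2\ge\frac23|X|/|w_3|$. This exceeds $(24\ {\rm TeV})^{-2}$ when $\mu\to e\gamma$ is at its limit.

## 6 Numerical Analysis

All numbers below follow by substitution in the formulae above.

### 6.1 Results in Scenario G

For muons we use $|R_{\mu\mu}\pm L_{\mu\mu}|/2\le hE/4$. From (14) and (15),
$$|C^{{\rm NP},e}_{9,10}|\le\frac{0.014\,\rho}{|\sin\delta|},\qquad|C^{{\rm NP},\mu}_{9,10}|\le\frac{0.006\,h\rho}{|\sin\delta|},\qquad|C'^{\,e}_{9,10}|\le\frac{0.17}{|\sin\delta|}\frac{n_d}{n_\ell}.\tag{19}$$
For $\rho\le1$, $h\le4$ and the value $\delta=217^\circ$ used in [3], LH quark currents change $B_s\to\mu^+\mu^-$ by about 2% at most.

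The conversion limit bounds each NP amplitude in $K^+\to\pi^+\nu\bar\nu$ by
$$\frac{|D_L^{sd}D_\nu^{\ell\ell'}|}{c}\le\frac{0.06\,\rho}{|\sin\delta|}\,\frac{|D_\nu^{\ell\ell'}|}{|D_N|}.$$
This is the general form of the conversion constraint found in [3].

For integer charges $\rho$ can be eliminated. We have $L_{e\mu}=(g/M)(mw_2+nw_3)$ with integers $(m,n)\ne(0,0)$.

- If $m=0$, then $|mw_2+nw_3|\ge|w_3|$.
- If $m\ne0$, the component orthogonal to $w_3$ gives $|mw_2+nw_3|\ge|J|/|w_3|\ge0.288|\sin\delta|$.

So $t\ge0.096\,g/M$ whenever $|\sin\delta|\ge1/3$. Also $|D_L^{sb}|\le0.0421\,\Delta z_q\,g/M$, where $\Delta z_q$ is the largest difference between quark doublet charges. With (10) and (13),
$$|C^{{\rm NP},e}_{9,10}|\le0.011\,\Delta z_q .\tag{20}$$
The scan of [5] contains about $2\times10^7$ solutions with $|z|\le10$. For this range of $\delta$, none of those with $n_\ell\neq0$ exceeds $0.22$. A lepton-universal shift $C_9^{\rm NP}=-1$ requires universal lepton doublet charges or $\Delta z_q>90$.

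### 6.2 Results in Scenarios S and Y

Here $\rho$ is unrestricted, so the quark couplings must be limited by meson mixing. We assume that one quark chirality dominates, and take
$$|D^{sb}|\le4.3\times10^{-3}\ {\rm TeV}^{-1},\qquad|D^{sd}|\le7\times10^{-4}\ {\rm TeV}^{-1}.$$
With the formulae of [21], these correspond to about 10% of the $B_s$ mixing amplitude and 25% of $\Delta M_K$. They are close to the windows of [3]. The NP amplitudes scale linearly with these inputs.

In Scenario S, tracelessness gives
$$|R_{\mu\mu}|\le\sqrt{2/3}\,N,\qquad|L_{\mu\mu}|\le\Big(\sum_\alpha|U_{\mu\alpha}|^4-\tfrac13\Big)^{1/2}N\le0.372\,N .$$
In Scenario Y, $R_{\mu\mu}-L_{\mu\mu}$ is the scalar product of $(l_1,l_2,l_3)$ with $(-|U_{\mu1}|^2,\,1-|U_{\mu2}|^2,\,-|U_{\mu3}|^2)$. The entries of this vector sum to zero and its length is below $1.02$. Hence $|R_{\mu\mu}-L_{\mu\mu}|\le1.02\,N$.

In Scenario S and in the ABCD model, $D_\nu$ is traceless. It interferes with the SM only through $c_\tau-c_e$. Using $|D_\nu^{\tau\tau}|\le\sqrt{2/3}\,N$, the relative change $\Delta_K$ of $\mathcal B(K^+\to\pi^+\nu\bar\nu)$ obeys
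$$|\Delta_K-r^2|\lesssim0.1\,r,\qquad r=\frac{|D^{sd}|\,N}{\sqrt3\,c}\le0.26 .$$
With (18) we obtain the following ceilings for every $\delta$.

| | Scenario S | Scenario Y |
|---|---|---|
| $\lvert C_{10}^{{\rm NP},\mu}\rvert$ | $0.27$ | $0.23$ |
| $\lvert C_9^{{\rm NP},\mu}\rvert$ | $0.27$ | depends on $\bar R+\bar L$ |
| Change of $B_s\to\mu^+\mu^-$ | $13\%$ | $11\%$ |
| Change of $K^+\to\pi^+\nu\bar\nu$ | $-0.3\%$ to $+10\%$ | the same if $\bar D_\nu=0$ |

Once $Z$–$Z'$ mixing is included, the ABCD model therefore cannot appreciably suppress $K^+\to\pi^+\nu\bar\nu$, whatever the value of $D^{sd}$.

The table has two limitations. It does not apply when LH and RH contributions are tuned to cancel in meson mixing, as in scenario C of [3], although (14) and (18) still hold there. It also does not extend to $K_L\to\pi^0\nu\bar\nu$, whose rate an imaginary $D^{sd}$ could nearly double.

## 7 Conclusions

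We have extended the quark–lepton connection of [3,4] from a scan of one model to inequalities for all anomaly-free charges. The results hold at leading order and assume that the charged leptons carry the PMNS rotation. The bound (18) also assumes diagonal RH lepton couplings. It does not cover an electron-phobic $Z'$ outside Scenarios S and Y.

Our findings can be summarised as follows.

- Anomaly cancellation forces LFV exactly when $n_q^2+n_d^2>2n_u^2$, for real charges. This includes every model with down-type FCNC and universal $u_R$ charges.
- For non-universal lepton doublets, muon data bound rare meson decays through (14). The strength of the bound is set by leptonic CP violation.
- Separately anomaly-free sectors do not give large effects in $b\to s\mu^+\mu^-$ or $K^+\to\pi^+\nu\bar\nu$ under the assumptions of Section 6.2. Semileptonic effects without LFV require a non-zero anomaly in the quark sector, or gauge boson mixing. This reverses the strategy suggested in [3].

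## A Proof of the bound in Scenarios S and Y

Set $x=l_2-l_1$, $y=l_3-l_1$ and $\xi=x/y$. Then $L_{e\mu}=w_2x+w_3y$, and
$$N^2=p(\xi)\,y^2=\frac23\Big(1+\frac{\xi^2}{1-\xi}\Big)\,y(y-x),\qquad p(\xi)=\tfrac23(1-\xi+\xi^2),\tag{21}$$
where the second form is for $\xi\neq1$. The input of Section 5.1 and the identity (16) with $\alpha=3$ give
$$t\ge0.25|x|-0.114|y|,\tag{22}$$
$$X=w_3\,y(y-x)-(3R_{\mu\mu}-l_1-l_2)L_{e\mu}.\tag{23}$$
We use repeatedly that a convex function divided by a positive linear function is largest at an end of an interval.

### A.1 Scenario S

Tracelessness gives $l_1+l_2=-l_3$ and $l_3=(2y-x)/3$. It also gives $L_{ee}=-(0.0333\,x+0.3113\,y)$.

**(i) $-0.6\le\xi\le0.5$.** Here $|L_{ee}|\ge0.29|y|$, so (10) gives $t|y|\le2.44a$. Moreover
$$|3R_{\mu\mu}+l_3|\le\sqrt6\,N+|l_3|\le(2.81+0.87)|y| .$$
Equations (12) and (23) give $0.096\,y(y-x)\le19a$. On this interval (21) implies $N^2\le y(y-x)$, so $N^2\le198a$.

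**(ii) $0.5\le\xi\le4$ or $-4\le\xi\le-0.6$.** Here $|L_{ee}|\ge0.175|y|$. From (10) and (22),
$$N^2\le\frac{a\,p(\xi)}{\sqrt2\,(0.175)\,(0.25|\xi|-0.114)}.$$
At $\xi=0.5,\ 4,\ -0.6,\ -4$ the right-hand side is at most $184a$, $40a$, $147a$ and $64a$.

**(iii) $|y|\le|x|/4$.** Here $0.541\,x^2\le N^2\le0.875\,x^2$, $t\ge0.22|x|$ and $|l_3|\le0.5|x|$.

Suppose that $N^2>210a$. Then $x^2>240a$, and (10) gives $|R_{ee}|<0.02|x|$. The quadratic anomaly condition says that the traceless diagonal matrix $R$ has norm $N$. Hence
$$R_{\mu\mu}=-\tfrac12R_{ee}\pm\sqrt{\tfrac12N^2-\tfrac34R_{ee}^2},\qquad|R_{\mu\mu}|\ge0.509|x| .$$
Also $|w_3\,y(y-x)|\le0.036\,x^2$. Equation (23) then gives
$$|X|\ge(1.02\times0.22-0.036)\,x^2>45a ,$$
which contradicts (12).

### A.2 Scenario Y

Now $R_{ee}=l_1$ and $3R_{\mu\mu}-l_1-l_2=l_1+2x$. Define $u=L_{ee}-R_{ee}=0.3\,x+0.022\,y$. By (10) and Cauchy–Schwarz, for real $\theta$ and $\phi$,
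$$t\,|\theta L_{ee}+\phi R_{ee}|\le a\sqrt{\theta^2/2+\phi^2}.\tag{24}$$
In particular $t|u|\le1.225a$. For $0\le\theta\le20/3$ it also gives $t\,|l_1+\theta u|\le7.4a$.

**(i) $\xi\ge0.53$, $\xi\le-0.7$ or $y=0$.** From (22),
$$N^2\le\frac{1.225\,a\,p(\xi)}{(0.25|\xi|-0.114)\,|0.3\,\xi+0.022|}.$$
Divide numerator and denominator by $\xi^2$. On each half-line, the numerator is then largest and the denominator smallest at the finite end. The values at $\xi=0.53$ and $\xi=-0.7$ are at most $184a$ and $156a$.

**(ii) $0\le\xi\le0.53$.** Here $2x=\theta u$ with $0\le\theta\le20/3$. Equations (12), (23) and (24) give $0.096\,y(y-x)\le17.4a$. By (21), $N^2\le1.066\,y(y-x)\le194a$.

**(iii) $-0.7\le\xi\le0$.** Write $2x=\frac{20}3u-\kappa y$ with $\kappa=0.044/0.3$. Then (23) becomes
$$X=y^2\big[w_3(1+\kappa-\xi)+\kappa w_2\,\xi\big]-\Big(l_1+\tfrac{20}3u\Big)L_{e\mu}.$$
The square bracket has modulus at least $0.110+0.041|\xi|$. Therefore
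$$N^2\le\frac{17.4\,a\,p(\xi)}{0.110+0.041|\xi|}\le184a .$$

In every case $N^2\le210a=6.93\times10^{-3}\ {\rm TeV}^{-2}$, which proves (18).
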